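\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\THeis}{T^{\mathrm{Heis}}}
\def\Ind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\hss$\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\ind{\mathop{\Ind}}

\title{An elementary counterexample to the stable forking conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

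\begin{document}

\begin{abstract}
We give a short proof of the theorem of Freitag and Mutchnik that the stable forking conjecture fails. Our counterexample is a free action of a Heisenberg group built from the random tournament. It is supersimple and interprets no infinite group.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{stable forking conjecture}, posed by Hart, Kim and Pillay in 1996 (see \cite{Kim01,KP01}), offered an explanation for the resemblance between simple and stable theories. Kim \cite{Kim98} and Kim and Pillay \cite{KP97} had shown that most of Shelah's calculus of forking carries over from stable theories to simple ones. According to the conjecture, the reason is that forking in a simple theory always comes from a stable formula.

\begin{definition}
A formula $\varphi(x,y)$ is \emph{stable} if there are no $a_i,d_i$ $(i<\omega)$ such that $\models\varphi(a_i,d_j)$ exactly when $i<j$. An instance $\varphi(x,d)$ \emph{divides} over $C$ if there are $k<\omega$ and realizations $d_0,d_1,\ldots$ of $\tp(d/C)$ such that any $k$ of the formulas $\varphi(x,d_i)$ are inconsistent. It \emph{forks} over $C$ if it implies a finite disjunction of formulas dividing over $C$.

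A complete theory $T$ is \emph{simple} if for every finite tuple $a$ and set $B$ there is $C\subseteq B$ with $|C|\le|T|$ such that $\tp(a/B)$ does not divide over $C$. Equivalently, no formula has the tree property \cite[Section 7.2]{TZ}. It is \emph{supersimple} if $C$ can always be taken finite.
\end{definition}

\begin{conj}[Stable forking conjecture; Hart, Kim and Pillay]
If $T$ is simple and $\tp(a/Cb)$ forks over $C$, then this type contains an instance $\varphi(x,d)$ of a stable parameter-free formula $\varphi(x,y)$ such that $\varphi(x,d)$ forks over $C$.
\end{conj}

The conclusion is known under several additional hypotheses:
\begin{itemize}
\item Kim \cite{Kim01} obtains it for one-based theories that eliminate hyperimaginaries.
\item Peretz \cite{Per06} obtains it over $\emptyset$ for two types of rank two, when the theory is supersimple and $\aleph_0$-categorical. Brower \cite{Bro12} drops categoricity and lets one of the ranks be any finite number.
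\item Palac\'in and Wagner \cite{PW13} obtain it for $\aleph_0$-categorical supersimple theories that are CM-trivial.
\end{itemize}

In September 2026, Freitag and Mutchnik \cite{FM} refuted the general conjecture, with a supersimple example. They use a vector space over the division ring of fractions of a quantum graph algebra. Their proof constructs this division ring, finds least supports by means of skew Laurent series, describes types through strong embeddings, and verifies the Kim--Pillay axioms, including the independence theorem. We prove their theorem with a different example, which needs no ring theory, no quantifier elimination and no verification of those axioms.

\begin{theorem}\label{main}
There are a supersimple theory and elements $a,b$ of one of its models such that $\tp(a/b)$ forks over $\emptyset$, while no instance of a stable formula in $\tp(a/b)$ forks over $\emptyset$. Thus the stable forking conjecture fails.
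\end{theorem}

The theory is that of a set on which the Heisenberg group of the random tournament acts freely.

\subsection{Use of AI}
The example, the proofs and the text of this paper were produced by an AI system, Claude.

\subsection{Motivating examples}
Our starting point is the example of \cite{FM}, and three of its ideas are kept. One sort indexes the generators of an algebraic object acting on a second sort, and only the action of the generators is in the language. A random binary relation on the first sort decides how the generators commute. Finally, the order property is transferred to the second sort by applying generators to a fixed base point. Free actions have also been used before. Stable structures in which one sort generates a group acting on another occur among Goode's examples of trivial theories \cite{Goode}, and free actions of a fixed group are used to build simple theories in \cite{CHK}.

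To see what is new, first let $S$ be a pure set, and let the free abelian group on $S$ act freely on a set $V$. Two elements of $V$ are dependent when they lie in the same orbit. An orbit is a countable union of definable sets, the balls of the word metric. So by compactness, a definable set that contains arbitrarily distant elements of one orbit also contains elements of new orbits, and does not fork.

Now put a random tournament on $S$, and use it to form a central extension of the group by $\Z$. The type saying that $x$ is the translate of $b$ by $s+t$, for two distinct $s,t\in S$, splits into types $p_n$ indexed by the central coordinate $n\in\Z$. Reversing the arrow between $s$ and $t$ changes the central coordinate of their product by $2$. As the arrows are random, a stable formula cannot distinguish $p_n$ from $p_{n+2}$. A stable formula in $p_0$ therefore belongs to $p_2,p_4,\ldots$, and so it does not fork.

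\subsection{Organization}
Section \ref{prelim} defines the group. Section \ref{theory} defines the theory and constructs automorphisms of its monster model. Section \ref{failure} proves supersimplicity and then Theorem \ref{main}. A closing sidebar, not needed for the theorem, answers a question from \cite{FM} by showing that no infinite group is type-definable in the example.

\section{Algebraic preliminaries}\label{prelim}

A \emph{tournament} is a set $S$ with an irreflexive relation $\to$ such that exactly one of $s\to t$ and $t\to s$ holds whenever $s\ne t$. Let $\Z S$ be the free abelian group on $S$. Define an alternating bilinear form on $\Z S$ by $\langle s,s\rangle=0$, and $\langle s,t\rangle=1=-\langle t,s\rangle$ when $s\to t$. The \emph{Heisenberg group} $H_S$ is the set $\Z\times\Z S$ with the product
\[
(m,u)(n,u')=(m+n+\langle u,u'\rangle,\ u+u').
\]
Bilinearity gives associativity, the identity is $(0,0)$, and $(n,u)^{-1}=(-n,-u)$. The \emph{height} of $(n,u)$ is $|n|$, and its \emph{support} is the finite set of $s\in S$ with nonzero coefficient in $u$.

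Put $z=(1,0)$ and $X_s=(0,s)$. A \emph{word} $w(\bar y)$ is a formal product of symbols $z^{\pm1}$ and $X_{y_i}^{\pm1}$. It has a value $w(\bar s)\in H_S$ at each tuple $\bar s$ from $S$. Three properties can be read off from the product formula.
\begin{itemize}
\item[(H1)] Every $g\in H_S$ is the value of a word at a tuple from the support of $g$.
\item[(H2)] The values of a word of length $\ell$ have height at most $\ell^2$, since the $k$th factor changes the first coordinate by at most $k$.
\item[(H3)] An embedding of tournaments $\sigma$ induces an embedding of groups $(n,u)\mapsto(n,\sigma u)$, also written $\sigma$. In particular, whether $w(\bar s)=1$ depends only on the quantifier-free type of $\bar s$.
\end{itemize}

\section{The theory $\THeis$}\label{theory}

The language has a sort $S$ of \emph{vertices} with a binary relation $\to$, a sort $V$ of \emph{points}, and four function symbols, written $v\mapsto z^{\pm1}v$ and $(s,v)\mapsto X_s^{\pm1}v$. Thus each word $w(\bar y)$ gives a term $w(\bar y)v$. Let $S_0$ be the random tournament, that is, the Fra\"iss\'e limit of the finite tournaments. Let $\THeis$ be the complete theory of $(S_0,H_{S_0})$, with the function symbols interpreted by left multiplication.

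Fix a word $w(\bar y)$ and a complete quantifier-free type of $\bar y$, which is given by a single formula. By (H3), either $w(\bar s)=1$ for all $\bar s$ of that type, or $w(\bar s)\neq1$ for all of them. In the first case $\THeis$ says that each such $w(\bar s)$ fixes every point, and in the second it says that each fixes no point. Hence \emph{in every model $(S,V)$ of $\THeis$, the function symbols generate a free action of $H_S$ on $V$.}

Fix a large regular cardinal $\kappa$, and call a set \emph{small} if it has size less than $\kappa$. We work in a model $\M=(S,V)$ such that both $\M$ and the tournament $S$ are $\kappa$-saturated and strongly $\kappa$-homogeneous. A special model whose cardinality has cofinality at least $\kappa$ will do \cite[Section 10.4]{Hod}. Any small tournament extending a subtournament of $S$ then embeds in $S$ over that subtournament. We write $H=H_S$, and \emph{orbit} always means $H$-orbit in $V$. An automorphism $\tau$ of $\M$ acts on $H$ through its action on $S$, and by (H1),
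\begin{equation}\label{equivariance}
\tau(gv)=\tau(g)\tau(v)\qquad(g\in H,\ v\in V).
\end{equation}

\begin{lemma}\label{escape}
Let $D\subseteq V$ be definable with parameters, and let $b\in V$. If $gb\in D$ for elements $g\in H$ of arbitrarily large height, then $D$ meets at least $\kappa$ orbits. In particular, taking $D=V$, there are at least $\kappa$ orbits.
\end{lemma}

\begin{proof}
Otherwise $D\subseteq HR$ for a small set $R$ of points in distinct orbits, and we may take $b\in R$. So $D$ is covered by the sets defined by the formulas $\exists\bar y\,(x=w(\bar y)r)$, for $w$ a word and $r\in R$. By saturation, finitely many of these sets cover $D$. Only those with $r=b$ meet $Hb$. As the action is free, every $g$ with $gb\in D$ is therefore a value of one of finitely many words. This contradicts (H2).
\end{proof}

Call a set of vertices and points \emph{separated} if it is small and its points lie in distinct orbits.

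\begin{lemma}\label{auto}
Let $f\colon F\to F'$ be a bijection between separated sets that preserves sorts and arrows. Then $f$ extends to an automorphism of $\M$. If $f$ fixes each vertex of $F$, the automorphism can be chosen to fix every vertex.
\end{lemma}

\begin{proof}
Extend $f|_{F\cap S}$ to an automorphism $\sigma$ of the tournament $S$, taking the identity if possible. Extend $F\cap V$ and $F'\cap V$ to sets $R$ and $R'$ of representatives for all the orbits. Since $F$ and $F'$ are small and there are at least $\kappa$ orbits, $f|_{F\cap V}$ extends to a bijection $\rho\colon R\to R'$. Each point is uniquely of the form $gr$ with $g\in H$ and $r\in R$. The map $gr\mapsto\sigma(g)\rho(r)$, together with $\sigma$, is the required automorphism.
\end{proof}

A \emph{basis} of a small algebraically closed set $B\subseteq\M$ is a maximal separated subset of $B$. It consists of all vertices of $B$ and one point of $B$ from each orbit that meets $B$. Every separated subset of $B$ extends to a basis.

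\begin{lemma}\label{basis}
If $F$ is a basis of a small algebraically closed set $B$, then $B=\dcl(F)$.
\end{lemma}

\begin{proof}
Write a given point of $B$ as $gr$ with $r\in F$. By \eqref{equivariance} and freeness, an automorphism fixing $r$ and $gr$ fixes $g$, so it permutes the finite support of $g$. This support thus lies in $\acl(B)=B$, and hence in $F$. By (H1), $gr\in\dcl(F)$.
\end{proof}

\section{Failure of the stable forking conjecture}\label{failure}

\subsection{Dividing in and supersimplicity of $\THeis$}

We use the following standard facts; see \cite[Sections 7.1 and 7.2]{TZ}. The first three are elementary and hold in any theory. The last is due to Kim \cite{Kim98}.

\begin{fact}\label{dividing}\leavevmode
\begin{enumerate}
\item Suppose that for every indiscernible sequence $(F_i)_{i<\omega}$ with $F_0=F$ there is $E'$ such that $E'F_i\equiv EF$ for all $i$. Then $\tp(E/F)$ does not divide over $\emptyset$.
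\item If $\tp(E/F)$ does not divide over $\emptyset$, $C\subseteq B\subseteq\dcl(F)$ and $A\subseteq\dcl(EC)$, then $\tp(A/B)$ does not divide over $C$.
\item A formula divides over $C$ if and only if it divides over $\acl(C)$.
\item In a simple theory, a formula forks over $C$ if and only if it divides over $C$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{nondividing}
If $E$ and $F$ are disjoint and $E\cup F$ is separated, then $\tp(E/F)$ does not divide over $\emptyset$.
\end{lemma}

\begin{proof}
Enumerate $F$ without repetitions, let $(F_i)_{i<\omega}$ be indiscernible with $F_0=F$, and write $F_i(\alpha)$ for the entry of $F_i$ in position $\alpha$. Each $F_i$ is an automorphic image of $F$, so it is separated. An element has the same position in every $F_i$ in which it occurs. Indeed, if $F_i(\alpha)=F_j(\beta)$ for some $i<j$, then this holds for all $i<j$. So $F_1(\alpha)=F_2(\beta)=F_0(\alpha)=F_1(\beta)$, and $\alpha=\beta$.

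We can therefore choose a copy $e\mapsto e'$ of the tournament $E\cap S$, disjoint from all the $F_i$, such that $e'\to F_i(\alpha)$ exactly when $e\to F(\alpha)$. For the points $e\in E$, use Lemma \ref{escape} to choose points $e'$ in distinct orbits that miss all the $F_i$. By Lemma \ref{auto}, the resulting tuple $E'$ satisfies $E'F_i\equiv EF$ for all $i$. Now apply Fact \ref{dividing}(1).
\end{proof}

\begin{prop}\label{supersimple}
The theory $\THeis$ is supersimple.
\end{prop}

\begin{proof}
Let $a$ be a finite tuple and $B$ a small set. Take a basis $F$ of $\acl(B)$, and extend it to a basis $E\sqcup F$ of $\acl(aB)$. By Lemma \ref{basis}, $a$ is definable over $E$ and finitely many elements of $F$. These elements lie in $\acl(C)$ for some finite $C\subseteq B$. By Lemma \ref{nondividing} and Fact \ref{dividing}(2), $\tp(a/\acl(B))$ does not divide over $\acl(C)$. By Fact \ref{dividing}(3), $\tp(a/B)$ does not divide over $C$.
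\end{proof}

\begin{lemma}\label{forks}
Let $C$ be small and algebraically closed. If the points $a$ and $b$ lie in the same orbit, and this orbit misses $C$, then $\tp(a/Cb)$ forks over $C$.
\end{lemma}

\begin{proof}
For some word $w$, the point $a$ satisfies $\theta(x,b):=\exists\bar y\,(x=w(\bar y)b)$. Choose points $b_0,b_1,\ldots$ in distinct orbits that miss $C$. By Lemma \ref{auto}, each $b_i$ has the same type as $b$ over a basis of $C$, and hence over $C$. The formula $\theta(x,b_i)$ defines a subset of $Hb_i$, so these formulas are pairwise inconsistent. Thus $\theta(x,b)$ divides over $C$.
\end{proof}

\subsection{Stable formulas in $\THeis$}

\begin{prop}\label{stable}
Let $B$ be a small algebraically closed set, and let $b\in B$ be a point. There is $a\in Hb$ such that no instance of a stable formula in $\tp(a/B)$ forks over $\emptyset$.
\end{prop}

\begin{proof}
Choose distinct vertices $s_i,t_j$ $(i,j<\omega)$ outside $B$, each with an arrow to every vertex of $B$, such that
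\[
\langle s_i,t_j\rangle=\begin{cases}-1&\text{if }i<j,\\ \phantom{-}1&\text{if }i\ge j.\end{cases}
\]
For $n\in\Z$, put
\[
p_n=\tp\bigl((n,s_i+t_j)\,b\,/\,B\bigr).
\]
This type does not depend on $i$ and $j$. Indeed, any two tournaments of size two are isomorphic. So Lemma \ref{auto} gives an automorphism that fixes a basis of $B$ pointwise and maps the \emph{set} $\{s_i,t_j\}$ onto the set $\{s_0,t_0\}$. It fixes $B$ by Lemma \ref{basis}, and it sends $(n,s_i+t_j)b$ to $(n,s_0+t_0)b$ by \eqref{equivariance}.

Let $\varphi(x,y)$ be stable and let $d$ be a tuple from $B$. We claim that
\begin{equation}\label{step}
\varphi(x,d)\in p_n\quad\Longrightarrow\quad\varphi(x,d)\in p_{n+2}.
\end{equation}
By Lemma \ref{auto}, there is for each $j$ an automorphism $\tau_j$ that fixes every vertex and sends $b$ to $(0,t_j)b$. Put $a_i=(n+1,s_i)b$ and $d_j=\tau_j^{-1}(d)$. Then $\varphi(a_i,d_j)$ holds if and only if $\varphi(\tau_j(a_i),d)$ does. By \eqref{equivariance},
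\[
\tau_j(a_i)=(n+1,s_i)(0,t_j)\,b=\bigl(n+1+\langle s_i,t_j\rangle,\ s_i+t_j\bigr)\,b.
\]
This point realizes $p_n$ if $i<j$, and $p_{n+2}$ if $i\ge j$. If \eqref{step} failed, $\varphi(a_i,d_j)$ would hold exactly when $i<j$, contrary to stability. This proves the claim.

Let $a=(0,s_0+t_0)b$, and suppose that $\varphi(x,d)\in\tp(a/B)=p_0$ with $\varphi(x,y)$ stable. By \eqref{step}, the point $(2n,s_0+t_0)b$ satisfies $\varphi(x,d)$ for every $n\ge0$. By Lemma \ref{escape}, $\varphi(x,d)$ then has a solution $r$ whose orbit misses $B$. Apply Lemma \ref{nondividing} and Fact \ref{dividing}(2) with $E=\{r\}$ and $F$ a basis of $B$. They show that $\tp(r/B)$ does not divide over $\emptyset$. So $\varphi(x,d)$ does not divide over $\emptyset$, and by Proposition \ref{supersimple} and Fact \ref{dividing}(4) it does not fork over $\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
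The theory $\THeis$ is supersimple by Proposition \ref{supersimple}. Take any point $b$, and let $a\in Hb$ be given by Proposition \ref{stable} for $B=\acl(b)$. No instance of a stable formula in $\tp(a/b)$ forks over $\emptyset$. Both sorts are infinite, and by Lemma \ref{auto} the automorphism group is transitive on each, so $\acl(\emptyset)=\emptyset$. Hence $\tp(a/b)$ forks over $\emptyset$ by Lemma \ref{forks}.
\end{proof}

\begin{remark}
The version of the conjecture for types over models fails in the same way. Let $M$ be any small model, $b$ a point whose orbit misses $M$, and $N$ a small model containing $Mb$. Proposition \ref{stable} with $B=N$ gives a point $a$, and $\tp(a/N)$ forks over $M$ by Lemma \ref{forks}. No instance of a stable formula in this type forks over $\emptyset$, so none forks over $M$.
\end{remark}

\begin{remark}
Freitag and Mutchnik reach the theorem by showing that, in their example, the forking relation itself has the order property. That property of their example is neither used nor reproved here. All the types $p_n$ fork, and independence appears only in their limit.
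\end{remark}

\subsection*{Sidebar: a question of Freitag and Mutchnik}

It is asked in \cite[Section 4]{FM} whether the conjecture has a counterexample in which no infinite group is interpretable, or even type-definable in imaginaries. The theory $\THeis$ is such a counterexample. We write $\ind$ for nonforking independence and use its usual properties in simple theories. The passage from triviality to the absence of groups is standard; compare \cite{Goode}.

\begin{prop}
If small sets $A_1,A_2,A_3\subseteq\M$ are pairwise independent over a small model $M$, then $A_3\ind_M A_1A_2$. Consequently, no infinite group is type-definable in $\M^{\mathrm{eq}}$.
\end{prop}

\begin{proof}
We may assume that $A_k=\acl(MA_k)$. Extend a basis $F$ of $M$ to a basis $F\sqcup E_k$ of each $A_k$. Then $E_k$ is disjoint from $M$, and the orbits of its points miss $M$. For $k\ne l$, the sets $E_k$ and $E_l$ are disjoint because $A_k\cap A_l=M$, and they meet no common orbit by Lemma \ref{forks}. So $F\cup E_1\cup E_2\cup E_3$ is separated. Lemma \ref{nondividing}, applied to $E_3$ and $F\cup E_1\cup E_2$, and Fact \ref{dividing} now give $A_3\ind_M A_1A_2$.

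Suppose that an infinite group is type-definable in $\M^{\mathrm{eq}}$ over $M$. By \cite{Pil98}, it has generic elements, and if $g_1,g_2$ are independent generics over $M$, then $g_1$, $g_2$ and $g_3=g_1\cdot g_2$ are pairwise independent and nonalgebraic over $M$. Using extension, choose real tuples $a_1,a_2,a_3$ in turn such that $g_k\in\dcl^{\mathrm{eq}}(a_k)$ and $a_k$ is independent over $Mg_k$ from $(g_1,g_2,g_3,a_1,\ldots,a_{k-1})$. For $k<l$, transitivity and symmetry give first $a_k\ind_M g_l$ and then $a_k\ind_M a_l$. By the first part, $a_3\ind_M a_1a_2$. But $g_3$ is definable both over $a_3$ and over $Ma_1a_2$. So $g_3$ is algebraic over $M$, a contradiction.
\end{proof}

\end{document}
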